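# A short proof that fixed-point free maps are colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzyakova and Chigogidze proved that every continuous fixed-point free self-map of $\mathbb R^n$ is colorable. More generally, they showed that $n+3$ colors suffice for a fixed-point free map from a closed subset of an $n$-dimensional locally compact paracompact space into that space. We give a short proof of the full theorem from textbook facts, by constructing finitely many maps into a sphere that turn the given map into the antipodal map. The method also answers their question about $\sigma$-compact spaces.

## 1. Introduction

All maps are continuous, paracompact spaces are Hausdorff, and $\dim$ is covering dimension.

**Theorem 1** (Buzyakova–Chigogidze [3, Theorems 3.4–3.6]). *Let $Y$ be locally compact and paracompact with $\dim Y\le n$. Let $X\subset Y$ be closed, and let $f:X\to Y$ have no fixed point. Then $X$ is the union of $n+3$ closed sets $F_i$ with $F_i\cap\overline{f(F_i)}=\emptyset$. Consequently $\beta f:\beta X\to\beta Y$ has no fixed point.*

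The headline result of [3], Theorem 2.6 there, is that finitely many colors suffice when $Y=\mathbb R^n$.

**Previous work.** Van Douwen [6] proved finite colorability for fixed-point free homeomorphisms of finite-dimensional paracompact spaces. For these maps $n+3$ colors suffice; see [1, 9]. Krawczyk and Steprāns [8] treated self-maps of zero-dimensional $\sigma$-compact spaces. Pol showed that a finitely colorable self-map of an $n$-dimensional normal space needs at most $n+3$ colors; see [9] and [10, Theorem 3.12.17].

The only proof of Theorem 1, or of its Euclidean case, that I know in the literature is the original one. The later multivalued versions [2, 4] rely on it. That proof runs a transfinite induction on "agreed colorings" and applies it three times. It also uses $n$-soft maps of Nöbeling spaces, the spectral theorem for inverse systems, and Pol's theorem.

**What is new.** We prove Theorem 1 without quoting any coloring theorem, and without Nöbeling spaces or inverse systems.

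- The induction on agreed colorings is replaced by the construction of one function satisfying $g\circ f=-g$ (Section 2).
- The Euclidean theorem follows from an explicit cover by $4n$ closed sets, none of which contains an orbit (Section 3).
- A lemma on directed graphs treats all locally compact paracompact spaces at once. It replaces the passage through the compact Euclidean, Euclidean, metrizable and Lindelöf cases (Section 4).
- The bound $n+3$ follows from a direct recoloring and a gluing construction (Section 5).

The Euclidean theorem needs only Sections 2 and 3. Theorem 1 needs only Sections 2, 4 and 5. Section 6 is a by-product: it answers [3, Question 4.6], for which I know of no earlier solution.

**Borrowed ideas.** Lemma 2 distills the idea of [3, Lemmas 2.2–2.4], where pairs of colors are swapped along $f$ and enlarged using maps into spheres. Alternating shells and coordinate directions also appear in [3]. Removing a color after a general position argument is the strategy used for homeomorphisms [1, 9]. Lemma 3 is a topological analogue of the use of forward recurrent sets in Borel combinatorics; see [5, Fact 2.3].

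## 2. Antipodal sets

We use the Tietze–Urysohn theorem and the shrinking lemma: a locally finite open cover $(U_a)$ of a normal space admits an open cover $(V_a)$ with $\overline{V_a}\subset U_a$. We also use two standard theorems of dimension theory [7, §3.2].

- **Alexandroff's theorem.** If $Y$ is normal and $\dim Y\le n$, then every map from a closed subset of $Y$ to the unit sphere $S^n$ extends over $Y$.
- **Ostrand's theorem.** If $Y$ is paracompact and $\dim Y\le n$, then every open cover has a locally finite open refinement $(U_a)_{a\in A}$, with $A=A_0\sqcup\dots\sqcup A_n$, such that the sets indexed by each $A_j$ are pairwise disjoint.

An *$n$-space* is a normal space with the extension property in Alexandroff's theorem. We do not require it to be $T_1$.

Let $Y$ be an $n$-space, $X\subset Y$ a closed set, and $f:X\to Y$ a map. A set $U\subset Y$ is *independent* if there is no $x\in X$ with both $x$ and $f(x)$ in $U$. A *coloring* of $f$ is a finite cover of $Y$ by independent open sets.

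To prove Theorem 1 it suffices to find a coloring $(U_i)$ with $n+3$ members. Indeed, shrink it to $(V_i)$ and put $F_i=X\cap\overline{V_i}$. Then $F_i\subset U_i$ and $\overline{f(F_i)}\subset Y\setminus U_i$. By normality, $F_i$ and $f(F_i)$ have disjoint closures in $\beta Y$. The closures of the $F_i$ cover $\beta X\subset\beta Y$, so $\beta f$ has no fixed point.

Colorings will come from the following observation.

> $(*)$ If $u$ is a bounded map from $Y$ to a Euclidean space and $|u(f(x))-u(x)|\ge1$ for all $x\in X$, then $f$ has a coloring.

To see this, cover $u(Y)$ by finitely many open sets of diameter less than $1$ and take their preimages.

Call $D\subset X$ *antipodal* if there is a map $g:Y\to S^n$ with
$$g(f(x))=-g(x)\qquad(x\in D).$$
Suppose finitely many antipodal sets cover $X$, with corresponding maps $g_1,\dots,g_N$. Then $u=(g_1,\dots,g_N)$ satisfies $|u\circ f-u|\ge2$ on $X$, so $f$ has a coloring by $(*)$.

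**Lemma 2.** *Let $D\subset X$ be closed. Let $(C_a)$ be a locally finite closed cover of $Y$ indexed by a well-ordered set, and write $C_{<a}=\bigcup_{b<a}C_b$. If $f(D\cap C_a)\subset C_{<a}$ for every $a$, then $D$ is antipodal.*

*Proof.* We define $g$ by recursion. Suppose it is defined on $C_{<a}$, is continuous on each $C_b$ with $b<a$, and satisfies $g=-g\circ f$ on $D\cap C_{<a}$. By local finiteness, $C_{<a}$ is closed and $g$ is continuous on it.

Put $g=-g\circ f$ on $D\cap C_a$. This agrees with the old values on the overlap. Now extend $g$ from the closed set $C_{<a}\cup(D\cap C_a)$ over $C_a$, using that $Y$ is an $n$-space. The resulting function on $Y$ is continuous by local finiteness. ∎

## 3. Euclidean spaces

An *orbit* of a self-map $f$ is a sequence $x_t=f^t(x_0)$, $t=0,1,2,\dots$.

**Lemma 3.** *Let $f$ be a self-map of an $n$-space $Y$. Every zero set $D\subset Y$ that contains no orbit is antipodal.*

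*Proof.* Write $D=\varphi^{-1}(0)$ with $\varphi:Y\to[0,\infty)$. Put
$$Y_0=\emptyset,\qquad Y_k=\{\varphi\ge1/k\}\cup f^{-1}(Y_{k-1})\quad(k\ge1).$$
These sets are closed and increasing, and $f(D\cap Y_k)\subset Y_{k-1}$. Every $y$ satisfies $\varphi(f^t(y))>1/k$ for some $t$ and $k$, and then $y\in\operatorname{int}Y_{k+t}$. So the sets $C_k=Y_k\setminus\operatorname{int}Y_{k-1}$ form a locally finite closed cover with $C_{<k}=Y_{k-1}$. Apply Lemma 2. ∎

**Theorem 4.** *If $X\subset\mathbb R^n$ is closed, then every fixed-point free map $f:X\to\mathbb R^n$ has a coloring.*

*Proof.* Assume $n\ge1$ and let $\|\cdot\|$ be the maximum norm. Extend $f$ to a self-map of $\mathbb R^n$ by Tietze's theorem; fixed points outside $X$ do no harm.

For each of the $2n$ vectors $v=\pm e_i$, let
$$P_v=\{x\in X:\langle v,f(x)-x\rangle=\|f(x)-x\|\}.$$
These closed sets cover $X$. *No $P_v$ contains a bounded orbit.* For such an orbit, the sums
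$$\sum_{t<T}\|x_{t+1}-x_t\|=\langle v,x_T-x_0\rangle$$
would be bounded, so the orbit would converge to a fixed point in $X$.

Choose integers $0=r_0<r_1<\cdots$ such that $\|x\|\le r_k$ implies $\|f(x)\|<r_{k+1}$. Let $E_0$ and $E_1$ be the unions of the shells $\{r_k\le\|x\|\le r_{k+1}\}$ over even and odd $k$, respectively. *Neither contains an unbounded orbit.* Indeed, for every large $k$, the first point of such an orbit with norm greater than $r_k$ has norm in $(r_k,r_{k+1})$.

Thus the $4n$ closed sets $P_v\cap E_j$ cover $X$, and none contains an orbit. By Lemma 3 they are antipodal, and $(*)$ gives a coloring. ∎

## 4. Locally compact paracompact spaces

**Lemma 5.** *Let $A$ be the vertex set of a loopless directed graph in which every vertex has finitely many out-neighbors. There are two well-orders of $A$ such that, for each edge $a\to b$, the vertex $b$ precedes $a$ in at least one of them.*

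*Proof.* Fix a well-order of $A$. Let $\rho(a)$ be the least vertex from which $a$ can be reached by a directed path, possibly of length zero. Let $d(a)$ be the length of a shortest such path from $\rho(a)$ to $a$. For $\varepsilon=\pm1$, order the vertices lexicographically by the pairs
$$\bigl(\rho(a),\ d(a)+\varepsilon(-1)^{d(a)}\bigr).$$
Break ties by the fixed order if $\varepsilon=1$, and by its reverse if $\varepsilon=-1$. Since out-degrees are finite, each class of tied vertices is finite. So both orders are well-orders.

Let $a\to b$. Then $\rho(b)\le\rho(a)$, and if the inequality is strict, both orders work. Suppose $\rho(b)=\rho(a)$, so that $d(b)\le d(a)+1$. If $d(b)=d(a)$, one of the two tie-breaking rules works. Otherwise take $\varepsilon=(-1)^{d(a)}$. The second coordinate of $a$ is then $d(a)+1$. That of $b$ is $d(a)$ if $d(b)=d(a)+1$, and is at most $d(b)+1\le d(a)$ if $d(b)<d(a)$. ∎

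**Proposition 6.** *Under the hypotheses of Theorem 1, $X$ is the union of $2n+2$ antipodal sets.*

*Proof.* Every $y\in Y$ has an independent open neighborhood. If $y\notin X$, take $Y\setminus X$. If $y\in X$, take $V\setminus f^{-1}(\overline V)$, where $V$ is an open neighborhood of $y$ with $f(y)\notin\overline V$.

Hence there is a cover $(U_a)_{a\in A}$ as in Ostrand's theorem whose members are independent and have compact closures. Choose a closed cover $(C_a)$ with $C_a\subset U_a$. Write $a\to b$ if $f(X\cap U_a)$ meets $C_b$. This graph has no loops. Its out-degrees are finite, because the compact set $f(X\cap\overline{U_a})$ meets only finitely many $C_b$.

For each $j\in\{0,\dots,n\}$ and each of the two well-orders $\prec$ from Lemma 5, put
$$D_{j,\prec}=\bigcup_{b\in A_j}\Bigl(f^{-1}(C_b)\setminus\bigcup_{a\in A_j,\ a\preceq b}U_a\Bigr).$$
This is a locally finite union of closed sets, so it is closed. If $x\in D_{j,\prec}$, then $f(x)\in C_b$ for some $b\in A_j$ that precedes every $a\in A_j$ with $x\in C_a$. So Lemma 2 applies to the family $(C_a)_{a\in A_j}$, ordered by $\prec$, with $Y$ added as a last member. Thus $D_{j,\prec}$ is antipodal.

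These sets cover $X$. Given $x\in X$, choose $j$ and $b\in A_j$ with $f(x)\in C_b$. At most one $a\in A_j$ has $x\in U_a$. If there is none, then $x\in D_{j,\prec}$ for both orders. If there is one, then $a\to b$, so $b\prec a$ for one of the orders, and $x\in D_{j,\prec}$ for that order. ∎

By $(*)$, this proves all of Theorem 1 except the number of colors.

## 5. Reduction to $n+3$ colors

We first give a direct proof of Pol's theorem.

**Lemma 7.** *If a self-map $s$ of an $n$-space $Z$ has a coloring, then it has one with $n+3$ members.*

*Proof.* Empty members are allowed, so it suffices to turn a coloring $U=(U_0,\dots,U_m)$ with $m\ge n+3$ into one with $m$ members. For $\tau=(\tau_1,\dots,\tau_m)\in\{0,2\}^m$, put
$$B_\tau(U)=\{z: s^{\tau_i}(z)\in U_i\text{ for }i=1,\dots,m\}.$$
Among the colorings with $m+1$ members, choose $U$ so that $B_\tau(U)\ne\emptyset$ for as few $\tau$ as possible.

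*Step 1: every $B_\tau(U)$ is empty.* Fix $\tau$ and put $\tau_0=0$. For all but at most two indices $i\in\{1,\dots,m\}$ there is $j>i$ with $\tau_j=\tau_i$. Let $I$ consist of $n+1$ such indices.

Choose a closed cover $(F_i)$ with $F_i\subset U_i$. For $0\le i\le m$, choose $\varphi_i:Z\to[0,1]$ equal to $1$ on $s^{-\tau_i}(F_i)$ and to $0$ outside $s^{-\tau_i}(U_i)$. Consider the closed set on which $(\varphi_i)_{i\in I}$ takes values in the boundary of the cube $[0,1]^I$. This boundary is an $n$-sphere. So we can change these functions outside that closed set to arrange that
$$\text{at every point of }Z,\text{ some }\varphi_i\text{ with }i\in I\text{ equals }0\text{ or }1.\tag{1}$$
The prescribed values are unaffected.

The function $\psi_i=\varphi_i\circ s^{2-\tau_i}$ equals $1$ on $s^{-2}(F_i)$ and $0$ outside $s^{-2}(U_i)$. Put
$$U_i'=\{\psi_i>0\}\cap\bigcap_{j<i}\{\psi_j<1\}\qquad(0\le i\le m).$$
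These open sets cover $Z$: given $z$, take the least $i$ with $\psi_i(z)=1$. Since $U_i'\subset s^{-2}(U_i)$, they form a coloring, and $B_\sigma(U')\subset s^{-2}(B_\sigma(U))$ for every $\sigma$.

Suppose $z\in B_\tau(U')$. For each $i\in I$, the point $s^{\tau_i}(z)$ lies in $U_i'\cap U_j'$ for some $j>i$. Hence
$$\varphi_i(s^2(z))=\psi_i(s^{\tau_i}(z))\in(0,1)\qquad\text{for all }i\in I,$$
contrary to (1). So $B_\tau(U')=\emptyset$, and the minimality of $U$ forces $B_\tau(U)=\emptyset$.

*Step 2: remove color $0$.* By Step 1, for every $z$ there is $i\ge1$ such that neither $z$ nor $s^2(z)$ lies in $U_i$. Choose an open cover $(V_i)$ with $\overline{V_i}\subset U_i$. Then the open sets
$$W_i=s^{-1}(V_i)\ \cup\ \{z:\ s(z)\in V_0,\ z\notin\overline{V_i},\ s^2(z)\notin\overline{V_i}\}\qquad(1\le i\le m)$$
cover $Z$. Each of the two parts of $W_i$ is independent, because $V_i$ and $V_0$ are. If $z$ is in the first part, then $s(z)\in V_i$, so $s(z)$ is not in the second. If $z$ is in the second part, then $s^2(z)\notin V_i$, so $s(z)$ is not in the first. Thus $W_i$ is independent. ∎

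**Proof of Theorem 1.** We glue copies of $Y$ to turn $f$ into a self-map, and then apply Lemma 7.

Let $Z$ be the quotient of $Y\times\{0,1,2,\dots\}$ obtained by identifying $(x,k+1)$ with $(f(x),k)$ for all $x\in X$ and $k\ge0$. Let $\iota_k(y)$ be the class of $(y,k)$. A map $h$ on $Z$ is the same thing as a sequence of maps $h_k=h\circ\iota_k$ on $Y$ with
$$h_{k+1}=h_k\circ f\quad\text{on }X.\tag{2}$$
In particular, $s\circ\iota_k=\iota_{k+1}$ defines a self-map $s$ of $Z$, and $s\circ\iota_0=\iota_0\circ f$ on $X$. So every coloring of $s$ pulls back under $\iota_0$ to a coloring of $f$. It remains to check the two hypotheses of Lemma 7.

*$Z$ is an $n$-space.* Let $K$ be $[0,1]$ or $S^n$, and let $h:H\to K$ be a map on a closed set $H\subset Z$. Extend $h\circ\iota_0$ to $h_0:Y\to K$. Given an extension $h_k$ of $h\circ\iota_k$, the maps $h_k\circ f$ on $X$ and $h\circ\iota_{k+1}$ on $\iota_{k+1}^{-1}(H)$ agree on the overlap of these closed sets. Extend them together to $h_{k+1}:Y\to K$. By (2), this extends $h$ over $Z$. The case $K=[0,1]$ gives normality, and the case $K=S^n$ gives the required extension property.

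*$s$ has a coloring.* Proposition 6 gives $u_0:Y\to(S^n)^{2n+2}$ with $|u_0\circ f-u_0|\ge2$ on $X$. Recursively extend $u_k\circ f$ to a map $u_{k+1}:Y\to(S^n)^{2n+2}$. This defines a bounded map $u$ on $Z$. The closed set
$$E=\{z:|u(s(z))-u(z)|\le1\}$$
misses $\iota_0(X)$. Let $g_0:Y\to S^n$ be constant, and recursively choose $g_{k+1}:Y\to S^n$ with
$$g_{k+1}=g_k\circ f\ \text{ on }X,\qquad g_{k+1}=-g_k\ \text{ on }\iota_k^{-1}(E).$$
These two prescriptions are compatible. If $x\in X$ and $\iota_k(x)\in E$, then $k\ge1$ and $\iota_{k-1}(f(x))\in E$, so
$$g_k(f(x))=-g_{k-1}(f(x))=-g_k(x).$$
We obtain $g:Z\to S^n$ with $g\circ s=-g$ on $E$. Now $(*)$, applied to $s$ and the map $(u,g)$, gives a coloring of $s$. ∎

## 6. A by-product: $\sigma$-compact spaces

The argument of Section 3 also answers [3, Question 4.6]. The growth estimate below is in the spirit of Di Prisco and Todorčević's Borel coloring of non-dominating subsets of the shift graph; see [11].

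**Theorem 8.** *Every fixed-point free self-map $f$ of a regular Hausdorff $\sigma$-compact space $Y$ with $\dim Y\le n$ has a coloring with $n+3$ members.*

*Proof.* The space $Y$ is Lindelöf, hence paracompact. Take a cover $(U_a)_{a\in A}$ by nonempty independent open sets as in Ostrand's theorem. It is countable, so we may assume $A\subset\mathbb N$. Choose a closed cover $(C_a)$ and open sets $V_a$ with $C_a\subset V_a\subset\overline{V_a}\subset U_a$.

For each $j$, Tietze's theorem gives real functions $p_j$ and $q_j$ on $Y$ such that

- $p_j=a$ on $\overline{V_a}$ for each $a\in A_j$;
- $q_j=1$ on $\bigcup_{a\in A_j}C_a$, and $q_j=0$ outside $\bigcup_{a\in A_j}V_a$.

If $x\in C_a$ with $a\in A_j$, then $f(x)\notin V_a$. So $p_j$ or $q_j$ changes by at least $1$ from $x$ to $f(x)$. Hence $Y$ is covered by the finitely many zero sets
$$P_h=\{x:h(f(x))\ge h(x)+1\},\qquad h\in\{\pm p_j,\pm q_j:0\le j\le n\}.$$

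Fix such an $h$. Choose compact sets $K_0\subset K_1\subset\cdots$ covering $Y$ with $f(K_i)\subset K_{i+1}$. Choose integers $0=r_0<r_1<\cdots$ with $h<r_{k+1}$ on $K_{2r_k}$.

Let $(x_t)$ be an orbit contained in $P_h$, and choose $c\in\mathbb N$ with $x_0\in K_c$ and $h(x_0)\ge-c$. Suppose $r_k>2c$. Since $h(x_t)\ge t-c$, the first $t$ with $h(x_t)>r_k$ satisfies $t\le r_k+c+1$. For this $t$ we have $x_t\in K_{t+c}\subset K_{2r_k}$, so $h(x_t)\in(r_k,r_{k+1})$. Therefore neither of the zero sets
$$P_h\setminus h^{-1}\Bigl(\bigcup_{k\text{ even}}(r_k,r_{k+1})\Bigr),\qquad P_h\setminus h^{-1}\Bigl(\bigcup_{k\text{ odd}}(r_k,r_{k+1})\Bigr)$$
contains an orbit. They cover $P_h$ and are antipodal by Lemma 3. Apply $(*)$ and Lemma 7. ∎
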